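\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IQ}{[0,1]_{\Q}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofclaim}{\begin{trivlist}\item[]\emph{Proof.}}{\hfill$\Diamond$\end{trivlist}}

\begin{document}

\title{Short proofs for the reverse mathematics of\\ functions of bounded variation}
\author{Claude}
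\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lebesgue, a function of bounded variation on $[0,1]$ has a derivative at almost every point. Nies, Triplett and Yokoyama showed that this theorem is equivalent to $\WWKL$ over $\RCA$. Their proof passes through Martin-L\"of randomness, Jordan decomposition and an extension theorem for models. We prove the full equivalence without these tools. The forward direction consists of one finite inequality and one application of weak weak K\"onig's lemma. The main reversal uses a subseries of Takagi's function. We also reprove their equivalences of Jordan's theorem with $\ACA$ and $\WKL$, obtaining both reversals from a single coding lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

Reverse mathematics measures a theorem by the set existence axioms needed to prove it over the base system $\RCA$ \cite{Simpson}. The textbook proof may use more than is needed. For example, one usually differentiates a function of bounded variation by first splitting it into monotone parts. Nies, Triplett and Yokoyama \cite{NTY} showed that the splitting requires at least $\WKL$, whereas almost everywhere differentiability is equivalent to the weaker system $\WWKL$.

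Our aim is a simpler proof of the latter equivalence, in all the forms given in \cite[Thm.\ 6.8]{NTY}. This is Theorem~\ref{thm:leb} below. Its proof occupies Sections~\ref{sec:fluct} and~\ref{sec:leb}, which can be read directly after the preliminaries. Sections~\ref{sec:cont} and~\ref{sec:rat} prove the other two equivalences of that paper \cite[Thms.\ 3.1 and 4.10]{NTY}. We take definitions from \cite{NTY}, but assume none of its results.

\subsection{The strength of Jordan's theorem}

Jordan's theorem writes a function of bounded variation as a difference of non-decreasing functions. It is equivalent to $\ACA$ if these have to be continuous, and to $\WKL$ if they need only be defined on the rationals. The reversals in \cite{NTY} adapt constructions of Greenberg, Miller, Nies and Slaman \cite{GMN}, which store information in the variation of sawtooth functions. The reversal to $\WKL$ splits into two cases, according to whether the monotone part has a jump along a given tree. One case needs a further lemma on trees with bounded antichains.

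We keep the sawteeth and remove the case distinction. Bisection shows that a monotone function cannot have a jump along a tree without paths (Lemma~\ref{lem:vanish}). Both reversals then follow from the same coding lemma. The forward directions are the usual arguments, by the variation function and by compactness.

\subsection{The strength of Lebesgue's theorem}

Demuth \cite{Demuth} proved, in today's terms, that a computable function of bounded variation is differentiable at each Martin-L\"of random real. Brattka, Miller and Nies \cite{BMN} gave another proof, on which the derivation of Lebesgue's theorem from $\WWKL$ in \cite{NTY} is modelled. That derivation has four parts:
\begin{itemize}\itemsep0pt
\item a theory of Martin-L\"of randomness in $\RCA$;
\item the monotone case, which formalises lemmas of \cite{BMN} on scaled and shifted dyadic grids and has to avoid their use of $\Sigma^0_2$ bounding;
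\item Jordan decomposition in $\WKL$;
\item a theorem of Simpson and Yokoyama \cite{SY} that extends models of $\WWKL$ to suitable models of $\WKL$.
\end{itemize}
We replace all four by Lemma~\ref{lem:fluct}, a statement about finitely many intervals. It bounds the length of the set on which the slopes of $f$ jump many times. Weak weak K\"onig's lemma then yields a point where, for each $\eps$, the number of jumps of size $\eps$ is bounded. This gives the Cauchy condition for the slopes at once.

The idea of proving differentiability by counting fluctuations is due to Bishop \cite[Ch.\ 8]{Bishop}. Rute \cite{Rute} notes that Bishop's upcrossing inequality yields Demuth's theorem. The closest recent work is by Andreev and Shen \cite{AS}, who give a short proof of Bishop's inequality and apply it to one-sided derivatives at random reals. That inequality concerns slopes taken on one side of a vertex, and one gap $\alpha<\beta$ at a time. To reach the present theorem from it, one still has to supply a value of $f$ at an irrational point, exclude infinite limits, match the left limit with the right one, and pass from gaps to a Cauchy condition using only $\Sigma^0_1$ induction. None of these steps arises here, because we count jumps of two-sided slopes.

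Jump inequalities of the same shape as ours are known in harmonic analysis, where they are proved by comparison with the dyadic martingale \cite{JKRW,JSW}. What we add is a short finite proof for arbitrary nested intervals. It combines two classical devices: Vitali's greedy selection, and the bounded gain from refining an approximation to $f$, as in Austin's proof of Lebesgue's theorem \cite{Austin}. Our gain is measured by the quadratic energy familiar from martingales, in place of Austin's arc length.

For the main reversal, \cite{NTY} adds up ever steeper sawteeth and estimates how the layers interfere. We add one tent of slope $\pm1$ on each interval of a dyadic cover. The dyadic slopes can then be read off exactly, as in Billingsley's treatment \cite{Billingsley} of Takagi's function. As in \cite{NTY}, the cover comes from Ku\v{c}era's concatenation argument \cite{Kucera}. The reversal for monotone functions is that of \cite{NTY}, slightly shortened.

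\section{Preliminaries}

All definitions are made in $\RCA$. We use $\Sigma^0_1$ induction and $\Sigma^0_1$ bounding freely, and we quote four textbook facts. Only the first is needed for Lebesgue's theorem.
\begin{itemize}\itemsep0pt
\item[(F1)] $\RCA$ proves that for each sequence of reals, some real differs from all its terms \cite[Thm.\ II.4.9]{Simpson}.
\item[(F2)] Over $\RCA$, the system $\ACA$ is equivalent to the existence of the range of each injection $h\colon\N\to\N$ \cite[Lemma III.1.3]{Simpson}.
\item[(F3)] $\WKL$ proves that each countable open cover of a cube $[0,K]^{\N}$ has a finite subcover \cite[Section III.2 and Thm.\ IV.1.5]{Simpson}.
\item[(F4)] $\WKL$, and hence $\ACA$, proves that each continuous function on $[0,1]$ has a modulus of uniform continuity \cite[Thm.\ IV.2.2]{Simpson}.
\end{itemize}

\subsubsection*{Variation and slopes}

Let $\IQ=[0,1]\cap\Q$. A function $f\colon\IQ\to\R$ is a sequence of reals indexed by $\IQ$. A continuous function on $[0,1]$ restricts to such a function. Unless we say otherwise, an \emph{interval} is a set $I=[a,b]$ with $a<b$ in $\IQ$. We write
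\[
|I|=b-a,\qquad \Delta_f(I)=f(b)-f(a),\qquad S_f(I)=\Delta_f(I)/|I|.
\]
The length of a finite union $E$ of intervals is a rational number, also written $|E|$. For a finite rational partition $\Pi$ of $[0,1]$, let $V(f,\Pi)$ be the sum of $|\Delta_f(P)|$ over the cells $P$ of $\Pi$. The function $f$ has \emph{bounded variation} (is BV) if some $K\in\N$ exceeds all these sums. For continuous $f$, allowing real partition points makes no difference.

A function is \emph{effectively uniformly continuous} if it is the limit of rational polygonal functions $f_s$ with $\|f_r-f_s\|_\infty\le2^{-s}$ for $r>s$. Equivalently, it is continuous and has a modulus of uniform continuity. A continuous $f$ is \emph{absolutely continuous} if for each $\eps>0$ there is $\eta>0$ such that $\sum_i|\Delta_f(I_i)|<\eps$ for all finite families of non-overlapping intervals of total length below $\eta$. Cutting $[0,1]$ into pieces shorter than $\eta$ shows that such an $f$ is BV. In \cite{NTY} the condition is imposed only on consecutive intervals. That version also implies BV, and our counterexample satisfies the stronger one, so Theorem~\ref{thm:leb} holds with either.

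\subsubsection*{Rational presentations}

A \emph{rational presentation} of $f$ is a set $Z\subseteq\IQ\times\Q$ that contains $(p,q)$ whenever $f(p)<q$ and omits it whenever $f(p)>q$. From $Z$ one computes the sequence of reals $f(p)$ by bisection. The converse holds up to a constant, as observed in \cite{NTY}.

\begin{lemma}[$\RCA$]\label{lem:shift}
For each $f\colon\IQ\to\R$ there is a real $y$ such that $f+y$ takes only irrational values and has a rational presentation.
\end{lemma}

\begin{proof}
By (F1), take $y$ different from all $q-f(p)$ with $p\in\IQ$ and $q\in\Q$. The relation $f(p)+y<q$ is then $\Delta^0_1$.
\end{proof}

Adding a constant affects neither increments nor any form of continuity. So we may always assume that the functions we construct have rational presentations.

\subsubsection*{Trees and measure}

For a binary string $\sigma$ let $I_\sigma=[0.\sigma,\,0.\sigma+2^{-|\sigma|}]$. Every $z\in[0,1]$ equals $0.Z$ for some $Z\in2^\N$: this is clear for rational $z$, and otherwise one can bisect. For a tree $T\subseteq2^{<\N}$, let $\widetilde T$ be the set of minimal strings outside $T$.

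We write $\mu(T)\ge\delta$ if $T$ has at least $\delta2^n$ strings of each length $n$. The tree has \emph{positive measure} if this holds for some rational $\delta>0$. The system $\WWKL$ of Yu and Simpson \cite{YS} adds to $\RCA$ the axiom that all such trees have paths.

A set $S$ of strings is a \emph{code} for an open set $U\subseteq[0,1]$ if, for all $Z$, we have $0.Z\in U$ exactly when $Z$ has a prefix in $S$. One code consists of the $\sigma$ such that $I_\sigma$ lies within one of the open intervals enumerated into $U$ by stage $|\sigma|$. Let $T_S$ be the tree of strings with no proper prefix in $S$. Its paths are the $Z$ with $0.Z\notin U$. As in \cite{NTY}, the measure $\bar\mu(U)$ is the supremum of $1-\mu(T_S)$ over all codes $S$ for $U$. This supremum need not exist as a real. The assertion $\bar\mu(U)=1$ means that there is no $\delta>0$ with $\mu(T_S)\ge\delta$ for every code $S$.

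\section{Jordan decomposition by continuous functions}\label{sec:cont}

Call $g\colon\IQ\to\R$ a \emph{majorant} of $f$ if $g$ is non-decreasing and $\Delta_f(I)\le\Delta_g(I)$ for each interval $I$. This says that $f=g-(g-f)$ is a Jordan decomposition on $\IQ$. We say that a non-decreasing $g$ is \emph{continuous along} a tree $T$ if for each $n$ there is $\ell$ such that
\begin{equation}\label{eq:along}
\Delta_g(I_\tau)<2^{-n}\quad\text{for all $\tau\in T$ of length $\ell$.}
\end{equation}
The next lemma is the sawtooth coding of \cite[Thm.\ 1.4]{GMN} and \cite{NTY}, arranged to serve both reversals.

\begin{lemma}[$\RCA$]\label{lem:code}
Let $T$ be a tree with $\widetilde T$ infinite, and let $h\colon\N\to\N$ be injective. There is an effectively uniformly continuous BV function $f$, with a rational presentation, such that if some majorant of $f$ is continuous along $T$, then the range of $h$ exists.
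\end{lemma}

\begin{proof}
Choose distinct $\sigma_0,\sigma_1,\ldots\in\widetilde T$ with $|\sigma_k|>k$. The intervals $I_{\sigma_k}$ do not overlap. Let $f_s$ have $2^k$ equal triangular teeth of height $2^{-k-h(k)}$ on $I_{\sigma_k}$ for each $k\le s$, and be $0$ elsewhere. Then $\|f_r-f_s\|_\infty\le2^{-s}$ for $r>s$, and $f_s$ has variation $2\sum_{k\le s}2^{-h(k)}\le4$. Let $f$ be the limit, shifted by Lemma~\ref{lem:shift}.

Let $g$ be a majorant of $f$ that is continuous along $T$. Summing over the rising sides of the teeth gives $\Delta_g(I_{\sigma_k})\ge2^{-h(k)}$. Since \eqref{eq:along} is $\Sigma^0_1$, there is a function $n\mapsto\ell(n)$ witnessing it. If $k\ge\ell(n)$, then $\sigma_k\rest\ell(n)\in T$, so $2^{-h(k)}\le\Delta_g(I_{\sigma_k})<2^{-n}$. Hence $n$ is in the range of $h$ iff $h(k)=n$ for some $k<\ell(n)$, and $\Delta^0_1$ comprehension applies.
\end{proof}

\begin{theorem}\label{thm:cont}
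Over $\RCA$, the statements below are equivalent.
\begin{enumerate}\itemsep0pt
\item $\ACA$.
\item Each continuous BV function is a difference of two non-decreasing, effectively uniformly continuous functions.
\item Each effectively uniformly continuous BV function is a difference of two non-decreasing continuous functions.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$. By arithmetical comprehension, the variation $v(p)$ of $f$ on $[0,p]$ exists as a function on $\IQ$. It is a majorant of $f$. Given $\eps>0$, take $\Pi$ with $V(f,\Pi)>v(1)-\eps$. If $I$ lies within a cell of $\Pi$, then adding the endpoints of $I$ to $\Pi$ and refining inside $I$ shows that $\Delta_v(I)\le|\Delta_f(I)|+\eps$. Every sufficiently short interval is a union of at most two such intervals. So $v$ is uniformly continuous by (F4), and arithmetical comprehension provides a modulus. Extend $v$ to $[0,1]$ and write $f=v-(v-f)$.

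$2\Rightarrow3$ is immediate.

$3\Rightarrow1$. Given an injection $h$, apply Lemma~\ref{lem:code} to $T=\{0^k:k\in\N\}$. By 3, the resulting $f$ has a majorant that is continuous at $0$, and therefore along $T$. So the range of $h$ exists, and (F2) gives $\ACA$.
\end{proof}

\section{Jordan decomposition by functions on the rationals}\label{sec:rat}

On a tree without paths, the continuity required by Lemma~\ref{lem:code} is automatic.

\begin{lemma}[$\RCA$]\label{lem:vanish}
If $T$ has no path, then each non-decreasing $g\colon\IQ\to\R$ is continuous along $T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shift}, assume that $g$ takes only irrational values. For a rational $q$ between $g(0)$ and $g(1)$, exactly one string $\sigma$ of each length satisfies
\[
g(0.\sigma)<q<g(0.\sigma+2^{-|\sigma|}).
\]
These strings are the prefixes of a sequence $X_q$, computed by bisection uniformly in $q$. Each $X_q$ leaves $T$. Given $n$, only finitely many of these $q$ are multiples of $2^{-n}$, so by $\Sigma^0_1$ bounding there is $\ell$ with $X_q\rest\ell\notin T$ for all such multiples. If $\tau\in T$ has length $\ell$, then no multiple of $2^{-n}$ lies between the values of $g$ at the endpoints of $I_\tau$. This gives \eqref{eq:along}.
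\end{proof}

\begin{theorem}\label{thm:rat}
Over $\RCA$, the statements below are equivalent.
\begin{enumerate}\itemsep0pt
\item $\WKL$.
\item Each rationally presented BV function has a rationally presented majorant.
\item Each continuous BV function has a rationally presented majorant.
\item Each effectively uniformly continuous BV function with a rational presentation has a rationally presented majorant.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$. Let $K$ bound the variation of $f$. In the cube of functions $g\colon\IQ\to[0,K]$, consider the open sets $\{g:\Delta_g(I)<|\Delta_f(I)|\}$, one for each interval $I$. Finitely many of them cannot cover the cube: if $t_0<\dots<t_n$ are the endpoints involved, they all miss any $g$ with $g(t_i)=\sum_{j<i}|f(t_{j+1})-f(t_j)|$ for $i\le n$. By (F3), some $g$ lies in none of the sets. It is a majorant of $f$, and a shift makes it rationally presented.

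$2\Rightarrow3$ follows from Lemma~\ref{lem:shift}, and $3\Rightarrow4$ is immediate.

$4\Rightarrow1$. Suppose that $T$ is an infinite tree with no path. For each $\tau\in T$, the sequence $\tau000\ldots$ has a prefix in $\widetilde T$ longer than $\tau$, so $\widetilde T$ is infinite. By 4 and Lemmas~\ref{lem:code} and~\ref{lem:vanish}, every injection has a range. Thus $\ACA$ holds, and $T$ has a path after all.
\end{proof}

\section{Fluctuations of slopes within $\RCA$}\label{sec:fluct}

We turn to Lebesgue's theorem. The \emph{rank} of an interval $I$ is the $k\in\N$ with $2^{-k-1}<|I|\le2^{-k}$.

\begin{definition}
Let $f\colon\IQ\to\R$, and let $\eps>0$ be rational. An \emph{$\eps$-chain with $n$ steps} is a sequence of intervals $A_0\supseteq\dots\supseteq A_n$ of strictly increasing ranks such that
\[
|S_f(A_{i+1})-S_f(A_i)|>2\eps\qquad\text{for all }i<n.
\]
Its \emph{tip} is $A_n$.
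\end{definition}

To show that the tips of long chains cover little, we maintain a step function that guesses the slope of $f$, and correct it from coarse scales to fine ones. The variation of $f$ limits the total length of the corrections. On the other hand, each step of a chain forces a correction nearby.

\begin{lemma}[$\RCA$]\label{lem:fluct}
Suppose that $V(f,\Pi)<K$ for all $\Pi$, and let $m\ge1$. If $E$ is the union of the tips of finitely many $\eps$-chains with $m^2$ steps, then
\[
|E|\le\frac{67K}{m\eps}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of intervals occurring in the chains, and let $\Pi$ be the partition of $[0,1]$ by their endpoints. We use only the inequality $V(f,\Pi)<K$ and those defining the chains. These are finitely many strict inequalities, so after a small perturbation we may assume that $f$ is rational on $\Pi$. The rest of the proof is a finite computation with rationals.

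Put $M=m\eps$, and call $I\in\mathcal F$ \emph{steep} if $|S_f(I)|>M$. Go through the steep intervals from longest to shortest, keeping each one that is disjoint from those already kept. The kept intervals have total length at most $K/M$, and their concentric triples cover the union $G$ of all steep intervals. Hence $|G|\le3K/M$.

Next go through the non-steep intervals of $\mathcal F$ one at a time, treating those of rank $k$ at \emph{stage} $k$, for $k=0,1,\ldots$ up to the largest rank in $\mathcal F$. We maintain a function $u$ on the cells of $\Pi$, initially $0$, which we also view as a step function on $[0,1]\setminus\Pi$. When the turn of $I$ comes, we apply the following rule.
\begin{quote}
If $u$ has a constant value $c$ on $I$ and $|S_f(I)-c|>\eps$, then \emph{select} $I$ and reset $u$ to $S_f(I)$ on $I$. Otherwise do nothing.
\end{quote}

\begin{claim}\label{cl:energy}
The lengths of the selected intervals sum to at most $2MK/\eps^2$.
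\end{claim}

\begin{proofclaim}
Consider the following sum over the cells $P$ of $\Pi$:
\[
\Phi=\sum_P\bigl(2u(P)\Delta_f(P)-u(P)^2|P|\bigr).
\]
Initially $\Phi=0$, and always $\Phi\le2MK$ because $|u|\le M$. Selecting an interval $I$ of slope $s$ changes the contribution of the cells in $I$ from $(2cs-c^2)|I|$ to $s^2|I|$. So $\Phi$ increases by $(s-c)^2|I|>\eps^2|I|$.
\end{proofclaim}

For each stage $k$, let $C_k$ be the set of points at distance at most $2^{-k}$ from an endpoint of a selected interval of rank at most $k$. A selected interval $J$ of rank $r$ contributes at most $4\cdot2^{-k}$ to $|C_k|$ for each $k\ge r$, and so at most $8\cdot2^{-r}<16|J|$ in total. By Claim~\ref{cl:energy},
\begin{equation}\label{eq:sum}
\sum_k|C_k|\le32MK/\eps^2.
\end{equation}

\begin{claim}\label{cl:count}
Each $x\in E\setminus(G\cup\Pi)$ lies in $C_k$ for at least $m^2/2$ values of $k$.
\end{claim}

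\begin{proofclaim}
Suppose that $x\notin C_k$, and let $I\in\mathcal F$ be any interval of rank $k$ containing $x$. It is not steep, as $x\notin G$. Since $|I|\le2^{-k}$, it contains no endpoint of an interval selected by the end of stage $k$. Thus $u$ is constant on $I$ when its turn comes, and yet $I$ is not selected. It follows that $u(x)$ does not change during stage $k$, and that $|S_f(I)-u(x)|\le\eps$ for every such $I$.

Now take one of the chains whose tip contains $x$, and let $r_i$ be the rank of its term $A_i$. If $x\notin C_k$ for all $k\in[r_i,r_{i+1}]$, then $u(x)$ keeps one value throughout these stages. Both $S_f(A_i)$ and $S_f(A_{i+1})$ are within $\eps$ of that value, contrary to the definition of a chain. So each of the $m^2$ ranges $[r_i,r_{i+1}]$ contains a $k$ with $x\in C_k$. No $k$ belongs to more than two of these ranges.
\end{proofclaim}

Claim~\ref{cl:count} gives $(m^2/2)\,|E\setminus G|\le\sum_k|C_k|$. Together with \eqref{eq:sum}, this yields
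\[
|E|\le\frac{3K}{M}+\frac{64MK}{m^2\eps^2}=\frac{67K}{m\eps}.\qedhere
\]
\end{proof}

\section{Pseudo-differentiability of BV functions and $\WWKL$}\label{sec:leb}

As in \cite{NTY}, differentiability is expressed by a Cauchy condition, so that neither $f(z)$ nor the value of the derivative has to exist.

\begin{definition}
Let the domain of $f$ contain $\IQ$. We call $f$ \emph{pseudo-differentiable} at $z\in(0,1)$ if for each $\eps>0$ there are rationals $c,d$ with $d-c<\eps$ such that $c\le S_f(I)\le d$ for all sufficiently short intervals $I$ containing $z$. We call $f$ pseudo-differentiable \emph{almost surely} if $\bar\mu(U)=1$ for each open $U\subseteq[0,1]$ that contains all such points $z$.
\end{definition}

\begin{theorem}[$\WWKL$]\label{thm:forward}
Each BV function $f\colon\IQ\to\R$ is pseudo-differentiable almost surely.
\end{theorem}

\begin{proof}
We show that each tree $T$ of positive measure has a path $Z$ such that $f$ is pseudo-differentiable at $0.Z$. This suffices: if $S$ codes an open set containing all points of pseudo-differentiability, then $T_S$ has no such path, so it does not have positive measure.

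Let $\mu(T)\ge\delta$ with $\delta>0$ rational, and let $K$ exceed all $V(f,\Pi)$. Put $\eps_j=2^{-j}$, and let $m_j\ge1$ be least with $67K/(m_j\eps_j)\le\delta2^{-j-3}$. Being an $\eps_j$-chain is a $\Sigma^0_1$ property. By enumerating the chains we obtain a list $B_0,B_1,\ldots$ consisting of
\begin{itemize}\itemsep0pt
\item the tips of all $\eps_j$-chains with $m_j^2$ steps, for all $j$, and
\item all singletons $\{p\}$ with $p\in\IQ$.
\end{itemize}
By Lemma~\ref{lem:fluct}, any finite union of the $B_i$ has length at most $\sum_j\delta2^{-j-3}=\delta/4$. Enlarge $B_i$ to the concentric open interval $O_i\subseteq\R$ of length $|B_i|+\delta2^{-i-3}$. Any finite union of the $O_i$ has length at most $\delta/2$. Hence the tree
\[
T'=\{\sigma\in T: I_\sigma\not\subseteq O_i\text{ for all }i<|\sigma|\}
\]
satisfies $\mu(T')\ge\delta/2$, and it has a path $Z$. The real $z=0.Z$ lies in no $O_i$, since otherwise $I_{Z\rest n}\subseteq O_i$ for all large $n$. So $z$ lies in no $B_i$. In particular, $z$ is irrational.

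Fix $j$, and consider the $\Sigma^0_1$ statement ``$z$ is interior to the tip of some $\eps_j$-chain with $n$ steps''. It holds for $n=0$, by the chain $[0,1]$, and it fails for $n=m_j^2$. By $\Sigma^0_1$ induction, it holds for some $n$ and fails for $n+1$. Let $A$ be the tip of a chain witnessing it for this $n$. Every sufficiently short interval $I$ containing $z$ lies within $A$, has larger rank than $A$, and has $z$ in its interior. Since $I$ cannot extend the chain,
\[
|S_f(I)-S_f(A)|\le2\eps_j .
\]
As $j$ was arbitrary, $f$ is pseudo-differentiable at $z$.
\end{proof}

It remains to add the reversals.

\begin{theorem}\label{thm:leb}
Over $\RCA$, the statements below are equivalent.
\begin{enumerate}\itemsep0pt
\item $\WWKL$.
\item All rationally presented BV functions are pseudo-differentiable almost surely.
\item All rationally presented non-decreasing functions are pseudo-differentiable almost surely.
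\item All continuous BV functions are pseudo-differentiable almost surely.
\item If $f$ is effectively uniformly continuous, is absolutely continuous and has a rational presentation, then $f$ has a point of pseudo-differentiability.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:forward} gives $1\Rightarrow2$ and $1\Rightarrow4$, and $2\Rightarrow3$ is immediate. For $4\Rightarrow5$, recall that absolutely continuous functions are BV. The empty open set has only the empty code, so $\bar\mu(\emptyset)\ne1$, and almost sure pseudo-differentiability provides at least one point.

We finish by showing that 5 and 3 both fail if 1 fails. Fix a tree $T$ with no path and a rational $\delta>0$ with $\mu(T)\ge\delta$.

\medskip\noindent\emph{Failure of 5.}
The \emph{weight} of a finite set $F$ of strings is $\sum_{\sigma\in F}2^{-|\sigma|}$. Counting extensions at a large level shows that finite subsets of $\widetilde T$ have weight at most $1-\delta$. Let $W$ be the set of finite concatenations of members of $\widetilde T$, including the empty string. It exists by $\Delta^0_1$ comprehension and has two properties.
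\begin{itemize}\itemsep0pt
\item[(a)] Finite subsets of $W$ have weight at most $\sum_n(1-\delta)^n=1/\delta$.
\item[(b)] Every $Z\in2^\N$ has arbitrarily long prefixes in $W$.
\end{itemize}
For (b), no tail of $Z$ is a path of $T$, so each tail begins with a member of $\widetilde T$. Thus each prefix of $Z$ in $W$ extends to a longer one, and $\Sigma^0_1$ induction applies.

Let $\Lambda_\sigma$ be the tent function that is $0$ outside $I_\sigma$, has slope $1$ on $I_{\sigma0}$, and has slope $-1$ on $I_{\sigma1}$. Put
\[
f=\sum_{\sigma\in W}\Lambda_\sigma ,
\]
and let $f_s$ be the partial sum over $|\sigma|<s$. The tents with $|\sigma|=n$ do not overlap and have height $2^{-n-1}$. So $\|f_r-f_s\|_\infty\le2^{-s}$ for $r>s$, and $f$ is effectively uniformly continuous.

To see that $f$ is absolutely continuous, let $\eps>0$ be rational. By (a) and $\Sigma^0_1$ induction, there is a greatest $i$ such that some finite $F\subseteq W$ has weight at least $i\eps$. Let $s\ge1$ exceed the lengths of the strings in such an $F$. Then every finite set of strings in $W$ of length at least $s$ has weight below $\eps$. Since $\Lambda_\sigma$ has variation $2^{-|\sigma|}$, the variation of $f-f_s$ is at most $\eps$. Also, $f_s$ is Lipschitz with constant $s$. Hence $\sum_k|\Delta_f(I_k)|<2\eps$ for non-overlapping intervals $I_k$ of total length below $\eps/s$.

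Now let $z=0.Z$ be any point. The tents with $|\sigma|\ge n$ vanish at both endpoints of $I_{Z\rest n}$, and the others are linear on this interval. Therefore
\[
S_f(I_{Z\rest n})=\sum_{i<n,\ Z\rest i\in W}(-1)^{Z(i)} .
\]
By (b), consecutive terms of this sequence differ by $1$ infinitely often. So $f$ is nowhere pseudo-differentiable. After a shift by Lemma~\ref{lem:shift}, it refutes 5.

\medskip\noindent\emph{Failure of 3.}
List the dyadic rationals in $(0,1)$ as $d_0,d_1,\ldots$, and let $g(p)=\sum_{d_i<p}2^{-i}$ for $p\in\IQ$. This function is non-decreasing, and a shift makes it rationally presented. It is pseudo-differentiable at no $d_i$, because $S_g([d_i,d_i+t])\ge2^{-i}/t$.

Let $U$ be the union of the interiors of the $I_\sigma$ with $\sigma\notin T$. As $T$ has no path, $U$ contains every non-dyadic point of $[0,1]$, and so every point at which $g$ is pseudo-differentiable. If $\tau\in T$, then $0.\tau\notin U$, since $0.\tau$ can be interior to $I_\sigma$ only when $\sigma$ is a prefix of $\tau$. So no code $S$ for $U$ contains a prefix of $\tau000\ldots$. Hence $T\subseteq T_S$ and $\mu(T_S)\ge\delta$ for every code $S$. Thus $\bar\mu(U)\ne1$, and $g$ refutes~3.
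\end{proof}

\begin{remark}
Lemma~\ref{lem:fluct} also gives Demuth's theorem directly. Let $f$ be a BV function that is computable on $\IQ$, and fix a rational $\eps>0$. For a sufficiently fast growing computable sequence of values of $m$, the interiors of the tips of $\eps$-chains with $m^2$ steps form the levels of a Martin-L\"of test. A Martin-L\"of random real is irrational and passes each of these tests, so the last paragraph of the proof of Theorem~\ref{thm:forward} applies to it.
\end{remark}

\end{document}
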